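\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Optimal regularity up to the initial state for fully nonlinear two-phase parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that solutions of $F(D^2u,x,t)-\partial_tu=\lambda^+\chi_{\{u>0\}}-\lambda^-\chi_{\{u<0\}}$ with $C^{1,1}$ initial data have bounded derivatives $D^2u$ and $\partial_tu$ up to the initial state. The admissible $F$ include Pucci's operators and all uniformly elliptic linear operators with Dini coefficients. The functions $\lambda^\pm$ need only be Dini continuous with $\lambda^++\lambda^-\ge0$. More generally, the right-hand side may be any bounded function that increases with $u$ up to a Dini error, and the Dini condition is sharp. No monotonicity formula is used.
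\end{abstract}

\section{Introduction.}

Let $\mathcal C_r=B_r\times\,]0,1]$ and $z=(x,t)$. We study the problem
\begin{align}
F(D^2u,z)-\partial_tu&=f(z,u,Du)\,\chi_{\{u\ne0\}}\quad\text{a.e. in }\mathcal C_2,\label{eq}\\
u(\cdot,0)&=\varphi\in C^{1,1}(B_2).\label{ic}
\end{align}
A solution is continuous in $B_2\times[0,1]$ and belongs to $W^{2,1}_p$, $p=n+3$, away from the parabolic boundary. For the heat operator, bounded weak solutions have these properties by the linear theory.

Let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$, $\nu\in\,]0,1]$ and $\mu\ge1$. Let $\omega\ge0$ be nondecreasing with $\int_0^1\omega(r)\,dr/r<\infty$, and let $\sigma(s)\to0$ as $s\to\infty$. We write $\partial F(A,z)$ for the subdifferential in the matrix variable and make the following assumptions.
\begin{itemize}
\item[(F1)] $F(\cdot,z)$ is convex, $F(0,z)=0$, and $\nu I\le a\le\nu^{-1}I$ for all $a\in\partial F(A,z)$.
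\item[(F2)] $|F(A,z)-F(A,z')|\le\omega(d(z,z'))\,|A|$.
\item[(F3)] If $a\in\partial F(A,z)$, $a'\in\partial F(A',z)$ and $|A-A'|\le1$, then the matrix product $(a-a')A$ satisfies $|(a-a')A|\le\sigma(|A|)\,|A|$.
\item[(f)] $f$ is a Borel function, $|f|\le\mu$, and for $s<s'$
$$f(z,s,q)\le f(z',s',q')+\omega\big(d(z,z')+|s-s'|+|q-q'|\big).$$
\end{itemize}
The main example is the two-phase obstacle problem
\begin{equation}\label{two}
F(D^2u,z)-\partial_tu=\lambda^+(z)\chi_{\{u>0\}}-\lambda^-(z)\chi_{\{u<0\}}.
\end{equation}
It satisfies (f) whenever $\lambda^\pm$ are bounded and Dini continuous and $\lambda^++\lambda^-\ge0$.

\subsection{Background and main result.}

Apushkinskaya and Uraltseva \cite{AU12} bounded $D^2u$ and $\partial_tu$ up to the initial state for \eqref{two}, \eqref{ic}, in the case of the heat operator and constants $\lambda^\pm\ge0$. Interior estimates for the heat operator with positive Lipschitz $\lambda^\pm$ are due to Shahgholian, Uraltseva and Weiss \cite{SUW09}. For the Laplacian, $C^{1,1}$ regularity was proved in \cite{Ura01} for constant $\lambda^\pm$, and in \cite{Sha03} for right-hand sides that are Lipschitz in $x$ and satisfy $\partial_uf\ge-C$. These proofs differentiate the equation and apply a monotonicity formula of Alt--Caffarelli--Friedman type.

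Still for the Laplacian, positive H\"older coefficients were treated in \cite{LSE09}. Indrei, Minne and Nurbekyan \cite{IMN17} allow $f$ to be Dini continuous in $u$. They also allow a strictly positive jump, under an additional hypothesis at free boundary points where $Du\ne0$. Their basic assumption on the $x$-dependence is weaker than Dini continuity. For fully nonlinear equations, optimal regularity is known for problems of no-sign obstacle type, which correspond to $\lambda^++\lambda^-=0$; see \cite{FS15,IM16}, where (F3) is not needed. We know of no bound on $D^2u$ for sign-changing solutions of \eqref{two} with nonlinear $F$ and $\lambda^++\lambda^->0$, even in the interior and in the stationary case.

\begin{theorem}\label{T1}
Assume (F1)--(F3) and (f). Let $u$ solve \eqref{eq}--\eqref{ic}, and let $|u|\le M$. Then
$$\esssup_{\mathcal C_1}\,\{|D^2u|+|\partial_tu|\}\le c,$$
where $c$ depends only on $n,\nu,\mu,\omega,\sigma,M$ and $\|D^2\varphi\|_{L^\infty(B_2)}$.
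\end{theorem}

We derive this from an interior estimate whose constant does not depend on the affine part of $u$. Put $Q_r=B_r\times\,]-r^2,0]$, and let $W(Q_r)$ consist of the functions that belong to $W^{2,1}_p(Q_s)$ for all $s<r$.

\begin{theorem}\label{T2}
Assume (F1)--(F3) in $Q_1$. Let $u\in W(Q_1)$ solve $F(D^2u,z)-\partial_tu=g\chi_{\{u\ne0\}}$, where $g$ is a Borel function, $|g|\le\mu$, and
\begin{equation}\label{mon}
g(z)\le g(z')+\omega(d(z,z'))\qquad\text{whenever }u(z)<u(z').
\end{equation}
If $|u-\ell|\le K$ in $Q_1$ for some affine function $\ell(x)$, then
$$\esssup_{Q_{1/2}}\,\{|D^2u|+|\partial_tu|\}\le C(n,\nu,\mu,\omega,\sigma)\,(1+K).$$
\end{theorem}

\begin{remark}
Condition (F3) holds in the following cases.
\begin{itemize}
\item[(i)] $F$ is linear. Then $\sigma=0$.
\item[(ii)] $F(A)=\Lambda_2\operatorname{tr}A_+-\Lambda_1\operatorname{tr}A_-$ is Pucci's maximal operator. For $a\in\partial F(A)$ we have $aA=\Lambda_2A_+-\Lambda_1A_-$, which is a Lipschitz function of $A$. Hence $|(a-a')A|\le|aA-a'A'|+|a'(A'-A)|\le C$.
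\item[(iii)] $F=F(A)$ is positively homogeneous of degree one and $C^1$ away from $0$. An example is the Bellman operator of a strictly convex compact set of matrices.
\end{itemize}
The condition is preserved under positive linear combinations. Concave operators, such as Pucci's minimal operator, are covered by replacing $u$ with $-u$.
\end{remark}

\begin{remark}
We do not know whether (F3) can be omitted. It fails in general for a maximum of finitely many linear operators. Without it, \S4 leads to a transmission problem with two different convex operators, for which no Evans--Krylov theorem seems to be available (cf.\ \cite[\S4]{DS17}).
\end{remark}

\begin{remark}
The assumption $\varphi\in C^{1,1}$ is clearly needed. For $n\ge2$, the Dini condition in (f) cannot be relaxed, even for the heat operator. Let $\beta>0$ be any bounded, concave, nondecreasing function on $]0,\infty[$ with $\int_0^1\beta(s)\,ds/s=\infty$. Then $f(s)=-\beta(|s|)\operatorname{sign}s$ satisfies the inequality in (f) with $\omega=2\beta$. Let $\mathcal G$ be the Dirichlet heat kernel of the quadrant $U=\{x_1,x_2>0\}\subset\R^2$. Monotone iteration gives a solution $u\ge x_1x_2$ of
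$$u(x,t)=x_1x_2+\int_0^t\!\!\int_U\mathcal G(x,y,s)\,\beta(u(y,t-s))\,dy\,ds .$$
Its odd reflection in both axes solves $\Delta u-\partial_tu=f(u)$ with $\varphi=x_1x_2$. By Fatou's lemma,
$$\liminf_{U\ni x\to0}\frac{u(x,t)}{x_1x_2}\ge\int_0^t\!\!\int_U\frac{y_1y_2}{4\pi s^3}\,e^{-|y|^2/4s}\beta(y_1y_2)\,dy\,ds\ge c\int_0^t\frac{\beta(s)}s\,ds=\infty .$$
So $u(\cdot,t)\notin C^{1,1}$ for every $t>0$. The choice $\beta\equiv1$ shows that the condition $\lambda^++\lambda^-\ge0$ cannot be dropped from \eqref{two}. This example is modelled on the cross-shaped singularity of \cite{AW06}.
\end{remark}

The plan is as follows. In \S2 we approximate $u$ at each scale by a quadratic polynomial, as in \cite{Caf89,ALS13,FS15}. The task is then to bound the Hessians of these polynomials.

In \S3 we treat the scales at which the quadratic part dominates the gradient. For the Laplacian it was observed in \cite{IMN17} that a positive jump then decreases the norm of a large Hessian. Here the linearized operator changes with the Hessian, so we replace the norm by the product of the largest eigenvalues in modulus.

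In \S4 we treat the remaining scales, at which the right-hand side is almost a function of one variable. As in \cite{DS17}, tangential second derivatives obey a one-sided maximum principle. We perturb this property with the $W^{2,\eps}$ estimate, in the manner of \cite{DKL13}, and combine it with the weak Harnack inequality and (F3). The theorems are proved in \S5.

\subsection{Notation.}

\noindent $A:B=\operatorname{tr}(AB)$ for symmetric matrices, and $|A|$ is the Euclidean norm;

\noindent $A^\dagger$ is the inverse of $A$ on its range, extended by zero on $\ker A$;

\noindent $\mathcal M^+(A)$ and $\mathcal M^-(A)$ are the maximum and minimum of $a:A$ over $\nu I\le a\le\nu^{-1}I$;

\noindent $Q_r(z^0)=z^0+Q_r$, and $\partial'$ denotes the parabolic boundary;

\noindent $v_\pm=\max\{\pm v,0\}$ and $v^{[r]}(x,t)=v(rx,r^2t)$;

\noindent $\|v\|_{q,E}=\big(|E|^{-1}\int_E|v|^q\big)^{1/q}$, $0<q<\infty$, is the \emph{averaged} norm.

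\smallskip
A \emph{polynomial} always means a function $\ell(x)+\frac12Ax\cdot x+mt$ with $\ell$ affine. The letter $C$ denotes constants depending only on $n,\nu,\mu,\omega,\sigma$. Operators called $G$ do not depend on $z$.

For $w\in W(Q_r)$ we write $w\in\cS(\phi)$ if $|a(z):D^2w-\partial_tw|\le\phi$ a.e.\ for some measurable $a$ with $\frac\nu2I\le a\le\frac2\nu I$. We call $w$ a \emph{supersolution} if $a(z):D^2w-\partial_tw\le0$ for some such $a$. Note that $w\in\cS(\phi)$ if $|G(D^2w)-\partial_tw|\le\phi+\frac\nu2|D^2w|$ for some $G$ satisfying (F1).

\subsection{Useful facts}

We use the following known results and their rescaled versions. The exponents $\alpha,\eps\in\,]0,1[$ depend only on $n$ and $\nu$.

\begin{fact}\label{lin}
(a) Let $w\in\cS(\phi)$ be continuous in $\overline{Q_1}$, and put $\Theta=\sup_{\partial'Q_1}|w|+C\|\phi\|_{p,Q_1}$. Then
$$\sup_{Q_1}|w|\le\Theta,\qquad\|w\|_{C^\alpha(Q_r)}\le C(r)\Theta\quad(r<1),\qquad\|D^2w\|_{\eps,Q_1}+\|\partial_tw\|_{\eps,Q_1}\le C\Theta .$$
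(b) A supersolution $w$ in $Q_1$ obeys the minimum principle, and $\sup_{Q_{1/2}}w_-\le C\|w_-\|_{\eps,Q_1}$. If $w\ge0$ and $0<\eta<1/2$, then
$$\|w\|_{\eps,\,Q_{1-\eta}\cap\{t<-\eta^2\}}\le C(\eta)\inf_{Q_{\eta/2}}w .$$
\end{fact}

The last estimate in (a) is the parabolic form of Lin's inequality; see \cite{DKL13,Kry18}. The others are the Aleksandrov--Krylov and Krylov--Safonov estimates; see \cite[Ch.~VII]{Lie96}.

\begin{fact}[\cite{Wan92,CKS00,Kry18}]\label{cvx}
(a) If $F$ satisfies (F1), (F2) and $w\in W(Q_1)$ solves $F(D^2w,z)-\partial_tw=\gamma$, then $\|w\|_{W^{2,1}_p(Q_{1/2})}\le C(\sup|w|+\sup|\gamma|)$.

(b) If $G$ satisfies (F1) and $\gamma\in L^\infty$, then the equation $G(D^2w)-\partial_tw=\gamma$ has a solution in $W(Q_1)\cap C(\overline{Q_1})$ with any prescribed continuous values on $\partial'Q_1$.

(c) (Evans--Krylov.) If $G$ satisfies (F1) and $w\in W(Q_1)$ solves $G(D^2w)=\partial_tw$, then $\|w\|_{C^{2+\alpha,1+\alpha/2}(Q_{1/2})}\le C\sup|w|$.
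\end{fact}

\section{Approximation by polynomials}

We begin with two lemmas on passing to the limit.

\begin{lemma}\label{stab}
Let $w_j\in\cS(c+\phi_j)$ be uniformly bounded in $Q_1$, where $c$ is a constant and $\|\phi_j\|_{p,Q_1}\to0$. Then $D^2w_j$ is bounded in measure, and a subsequence of $w_j$ converges to some $w$ uniformly in each $Q_r$, $r<1$.

Suppose also that $G(D^2w_j)-\partial_tw_j\to\gamma\in L^\infty$ in measure, where $G$ satisfies (F1) with $\nu/2$ in place of $\nu$. Then $w\in W(Q_1)$ and $G(D^2w)-\partial_tw=\gamma$.
\end{lemma}

\begin{proof}
The first part follows from Fact~\ref{lin}(a). For $r<1$, let $v$ solve $G(D^2v)-\partial_tv=\gamma$ in $Q_r$ with $v=w$ on $\partial'Q_r$. Choose $\eta_j\to0$ such that the measure of $\mathcal E_j=\{|G(D^2w_j)-\partial_tw_j-\gamma|>\eta_j\}$ tends to zero. Outside $\mathcal E_j$ we subtract the equations, and on $\mathcal E_j$ we use the linear inequality for $w_j$. This gives
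$$w_j-v\in\cS\big(\eta_j+\phi_j+C(c+|D^2v|+|\partial_tv|)\chi_{\mathcal E_j}\big).$$
The function in parentheses tends to zero in $L^p(Q_s)$ for $s<r$. Hence $\sup_{Q_s}|w-v|\le\sup_{\partial'Q_s}|w-v|$. Letting $s\to r$, we get $w=v$.
\end{proof}

The next lemma is the only place where (F3) is used.

\begin{lemma}\label{star}
Let $F_j=F_j(A)$ satisfy (F1) and (F3). Let $N_j\to\infty$ and $X_j/N_j\to A^*\ne0$, and let $\pi$ be the orthogonal projection onto $\ker A^*$. Then there is a matrix $a$ with $\nu I\le a\le\nu^{-1}I$ such that, along a subsequence and for every $R$,
\begin{equation}\label{eqstar}
|F_j(X+B)-F_j(X)-a:B|\le o(1)|B|+C|\pi B\pi|
\end{equation}
uniformly for $|X-X_j|\le R$ and $|B|\le R$.
\end{lemma}

\begin{proof}
Take $a_j\in\partial F_j(X_j)$ and assume $a_j\to a$. By the mean value theorem, $F_j(X+B)-F_j(X)=a':B$, where $a'$ is a subgradient at a point within distance $2R$ of $X_j$. Join this point to $X_j$ by at most $2R+1$ steps of length at most one. Apply (F3) to each step and divide by $N_j$. This gives $(a'-a)A^*\to0$ uniformly, and so $(a'-a)(I-\pi)\to0$. By symmetry, $a'-a=\pi(a'-a)\pi+o(1)$.
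\end{proof}

\begin{lemma}\label{step}
There are $\rho\in\,]0,1/4]$ and $\delta\in\,]0,\nu/2]$, depending only on $n$ and $\nu$, with the following property. Suppose that $G$ satisfies (F1), $w\in W(Q_1)$, $|w|\le1$ and $|G(D^2w)-\partial_tw|\le\delta(1+|D^2w|)$. Then $|w-P|\le\rho^2/2$ in $Q_\rho$ for some polynomial $P$ with $\partial_tP=G(D^2P)$.
\end{lemma}

\begin{proof}
By Fact~\ref{cvx}(c) we can fix $\rho$ such that, for $\delta=0$, the Taylor polynomial gives an error of at most $\rho^2/4$. Suppose that the assertion fails for $G_j$, $w_j$ and $\delta_j\to0$. We may assume that $G_j\to G$ locally uniformly. Since $D^2w_j$ is bounded in measure, $G(D^2w_j)-\partial_tw_j\to0$ in measure. By Lemma~\ref{stab}, a subsequence of $w_j$ tends to a solution of $G(D^2w)=\partial_tw$. Its Taylor polynomial $P$, with the coefficient of $t$ changed to $G_j(D^2P)$, gives a contradiction.
\end{proof}

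From here to the end of \S4, $u$ satisfies the hypotheses of Theorem~\ref{T2}, and in addition
\begin{equation}\label{norm}
u\in W^{2,1}_p(Q_1),\qquad\omega(2)\le\delta/2 .
\end{equation}
We put
$$F_0=F(\cdot,0),\quad r_k=\rho^k,\quad Q^k=Q_{r_k},\quad\omega_k=\omega(2r_k),\quad\theta_k=\sup_{Q^k}g-\inf_{Q^k}g .$$
The sequences $\omega_k$ and $\theta_k$ are nonincreasing, $\sum\omega_k\le C$, and $k\omega_k\le C$. Among the polynomials with $F_0(D^2P)-\partial_tP=g(0)$, let $P_k$ be a best uniform approximation of $u$ in $Q^k$. Set
$$A_k=D^2P_k,\qquad b_k=DP_k(0),\qquad E_k=r_k^{-2}\sup_{Q^k}|u-P_k| .$$
Since $D^2u=0$ a.e.\ on $\{u=0\}$, we have a.e.\ in $Q^k$
\begin{equation}\label{frozen}
\begin{aligned}
|F_0(D^2u)-\partial_tu-g|&\le\omega_k|D^2u|+\mu\chi_{\{u=0\}}\\
&\le\omega_k|A_k|+\big(\omega_k+\mu/|A_k|\big)|D^2u-A_k| ,
\end{aligned}
\end{equation}
where the second line requires $A_k\neq0$.

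\begin{lemma}\label{basic}
For all $k\ge0$:
\begin{itemize}
\item[(a)] $|A_{k+1}-A_k|+r_k^{-1}|b_{k+1}-b_k|\le CE_k$;
\item[(b)] $E_{k+1}\le\frac12E_k+C_1(\theta_k+\omega_k|A_k|)$ if $|A_k|\ge2\mu/\delta$, where $C_1=1/(2\delta)$;
\item[(c)] $|A_k|\le C(1+K+k)$ and $E_k\le C(1+K)$; moreover, $E_k\le C$ if $k\ge2K+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because $|P_{k+1}-P_k|\le2E_kr_k^2$ in $Q^{k+1}$. For (b), take any $H>E_k+\delta^{-1}(\theta_k+\omega_k|A_k|)$. By \eqref{frozen}, Lemma~\ref{step} applies to
\begin{equation}\label{wG}
w=\frac{(u-P_k)^{[r_k]}}{Hr_k^2},\qquad G(B)=\frac{F_0(A_k+HB)-F_0(A_k)}H ,
\end{equation}
and gives $E_{k+1}\le H/2$. The same argument with the first line of \eqref{frozen} gives, for every $k$,
\begin{equation}\label{crude}
E_{k+1}\le\tfrac12E_k+C(1+\omega_k|A_k|).
\end{equation}
We have $E_0+|A_0|\le C(1+K)$. Summing \eqref{crude} and using (a), we get
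$$|A_{k+1}|\le C(1+K+k)+C\sum_{i\le k}\omega_i|A_i| .$$
Gronwall's inequality gives the first bound in (c). It follows that $\omega_k|A_k|\le C(1+K)$ for all $k$, and that $\omega_k|A_k|\le C$ for $k\ge K$. The other two bounds now follow from \eqref{crude}.
\end{proof}

The main step is the following estimate.

\begin{prop}\label{main}
$|A_k|\le C(1+K)$ for all $k$.
\end{prop}

We prove it by contradiction. Suppose that there are $u_j,F_j,g_j,K_j$, with the same $n,\nu,\mu,\omega,\sigma$, such that $\sup_k|A_k|>N:=j(1+K_j)$. We usually omit the index $j$ and pass to subsequences freely. The symbol $o(\cdot)$ refers to $j\to\infty$ and is uniform in $k$.

Let $k_0=\lceil2K+2+\sqrt N\,\rceil$, and let $k_1$ be the largest index such that $|A_k|\le N$ for all $k\le k_1$. Then $k_0\to\infty$ and $k_0=o(N)$. By Lemma~\ref{basic}, for large $j$ we have $k_1>k_0$ and
\begin{equation}\label{setup}
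\begin{gathered}
|A_{k_0}|=o(N),\qquad|A_{k_1}|\ge N-C,\qquad\sum_{k\ge k_0}\omega_k=o(1),\\
E_k+|A_{k+1}-A_k|\le C\quad\text{for }k\ge k_0 .
\end{gathered}
\end{equation}
The limit $b=\lim b_k$ exists, and $|b_k-b|\le Cr_k$ for $k\ge k_0$. Hence
\begin{equation}\label{taylor}
\big|u-u(0)-b\cdot x-\tfrac12A_kx\cdot x-F_0(A_k)t\big|\le Cr_k^2\quad\text{in }Q^k,\quad k\ge k_0 .
\end{equation}
Let $k_*$ be the first $k\in[k_0,k_1]$ with $Nr_k\le|b|$, and put $k_*=k_1$ if there is none. We show that $|A_k|$ cannot reach the order $N$ either before $k_*$ or after it.

\section{Estimates at scales where the gradient is small}

\begin{lemma}\label{model}
Let $\mathcal K$ be a compact set of symmetric matrices, all of the same rank $l\ge1$. Let $A\in\mathcal K$, $\mathcal M^-(A)\le m\le\mathcal M^+(A)$, $P=\frac12Ax\cdot x+mt$ and $\nu I\le a\le\nu^{-1}I$. Then there are a function $w_0\in W(Q_1)$ and a matrix $V$ such that:
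\begin{itemize}
\item[(a)] $a:D^2w_0-\partial_tw_0=\chi_{\{P>0\}}$, $|w_0|\le1$, and $w_0$ is constant along $\ker A$;
\item[(b)] for $0<s\le1/2$, $w_0$ differs in $Q_s$ by at most $Cs^2$ from a polynomial with Hessian $V\log s^2$;
\item[(c)] $A^\dagger:V\ge c_1$, where $c_1>0$ depends only on $\mathcal K$ and $\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the fundamental solution of $\partial_t-a:D^2$, and let $\gamma=\chi_{\{P>0\}}$. Put
$$w_0(x,t)=-\int_{-1}^t\!\int_{\R^n}\Gamma(x-y,t-t')\gamma(y,t')\,dy\,dt',\qquad V=\int_{\R^n}D^2\Gamma(y,1)\gamma(y,-1)\,dy .$$
Then (a) is clear. In $Q_s$, the times $t'>-2s^2$ contribute at most $2s^2$ to $w_0$. The derivatives of the remaining part of parabolic order $i\in\{3,4\}$ are bounded by $Cs^{2-i}$. So this part is within $Cs^2$ of its Taylor polynomial. Since $\gamma$ is invariant under parabolic dilations, its Hessian at the origin is $V\log(2s^2)$. As $|V|\le C$, this proves (b).

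Let $\Sigma=\{y\in\operatorname{ran}A:P(y,-1)=0\}$. The function $P(\cdot,-1)$ changes sign on $\operatorname{ran}A$. Indeed, either $A$ is indefinite, or $A$ is semidefinite and $m$ is nonzero with the sign of $A$. Thus $\Sigma$ is a nonempty hypersurface in $\operatorname{ran}A$. It is smooth, except at the origin when $m=0$, and in that case $l\ge2$.

Integrating $\Gamma(\cdot,1)$ along $\ker A$ gives a centred Gaussian $\Gamma_0$ on $\operatorname{ran}A$. By the divergence theorem in $\operatorname{ran}A$,
$$A^\dagger:V=\int_{\{P(\cdot,-1)>0\}}\operatorname{div}(A^\dagger D\Gamma_0)\,dy=\int_\Sigma\frac{-y\cdot D\Gamma_0}{|Ay|}\,d\mathcal H^{l-1}>0 .$$
The matrix $V$ is continuous in $(A,m,a)$ by dominated convergence, and $A^\dagger$ is continuous on $\mathcal K$. So (c) follows by compactness.
\end{proof}

\begin{lemma}\label{small}
$|A_{k_*}|=o(N)$.
\end{lemma}

\begin{proof}
Suppose that $|A_{k_*}|/N$ stays away from zero along a subsequence.

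\emph{Step 1: the choice of a rank.} Let $\Phi_l(A)$ be the $l$-th elementary symmetric function of the eigenvalues of $A^2$, and let $\Phi_{n+1}=0$. Thus $\Phi_l(A)$ is the sum of the squares of the $l\times l$ minors of $A$. It vanishes exactly when $\operatorname{rank}A<l$. Diagonalizing $A$, we find
\begin{equation}\label{dPhi}
D\Phi_l(A)=2\Phi_l(A)A^\dagger\qquad\text{if }\operatorname{rank}A=l .
\end{equation}
We may assume that $\max_{k_0\le k\le k_*}\Phi_l(A_k/N)$ converges for each $l$. The limit is positive for $l=1$. Fix the largest $l$ for which it is positive, call the limit $3\kappa$, and write $\Phi=\Phi_l$. By \eqref{setup}, there is an interval $[k',k'']\subset[k_0,k_*]$ on which $\Phi(A_k/N)\ge\kappa$ and for which
\begin{equation}\label{rise}
\Phi(A_{k''}/N)-\Phi(A_{k'}/N)\ge\kappa .
\end{equation}
For $k\in[k',k'']$, all limit points of $A_k/N$ lie in the compact set
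$$\mathcal K=\{A:\ |A|\le1,\ \Phi_l(A)\ge\kappa,\ \Phi_{l+1}(A)=0\},$$
which consists of matrices of rank $l$. In particular, $|A_k|\to\infty$ uniformly on this interval.

\emph{Step 2: good and bad indices.} Put $Z_k=(E_k-2C_1\theta_k)_+$. By Lemma~\ref{basic}(b),
$$Z_{k+1}\le\tfrac12Z_k+2C_1(\theta_k-\theta_{k+1})+C_1N\omega_k\qquad\text{on }[k',k''] .$$
Hence $\sum_{k'}^{k''}Z_k=o(N)$. Also, $\sum_k(\theta_k-\theta_{k+L})\le2\mu L$ for every $L$. We can therefore choose $L=L_j\to\infty$ so slowly that
$$L+L\sum_{k=k'}^{k''}(Z_k+N\omega_k+\theta_k-\theta_{k+L})=o(N).$$
Call $k\in[k',k'']$ \emph{good} if $k+L\le k''$ and
\begin{equation}\label{good}
Z_k+N\omega_k+\theta_k-\theta_{k+L}<\theta_k/L ,
\end{equation}
and \emph{bad} otherwise. Since $E_k\le2C_1\theta_k+Z_k$, the sum of $E_k$ over the bad indices is $o(N)$.

We claim that there is a fixed $J$ such that, for large $j$,
\begin{equation}\label{descent}
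\Phi(A_{k+J}/N)\le\Phi(A_k/N)\qquad\text{for every good }k .
\end{equation}
Assuming this, pass from $k'$ to $k''$ by taking $J$ steps from each good index and one step from each bad index. By Lemma~\ref{basic}(a), $\Phi(A_k/N)$ increases in total by at most $CN^{-1}\sum_{\rm bad}E_k=o(1)$. This contradicts \eqref{rise}, so it remains to prove the claim.

\emph{Step 3: the limit of the right-hand side.} Fix $J\ge1$, and suppose that \eqref{descent} fails at a good index $k=k(j)$ for infinitely many $j$. We may assume that $A_k/N\to A^*\in\mathcal K$ and $F_0(A_k)/N\to m\in[\mathcal M^-(A^*),\mathcal M^+(A^*)]$. Since $k+L-1<k_*$, we have $|b|<\rho^{L-1}Nr_k$. So \eqref{taylor} gives
$$\frac{u^{[r_k]}-u(0)}{Nr_k^2}\to P:=\tfrac12A^*x\cdot x+mt\qquad\text{uniformly in }Q_1 .$$
By \eqref{good}, there are points $z^\pm\in Q^{k+L}$ with $g(z^+)-g(z^-)>(1-1/L)\theta_k$. Thus
$$g(z^-)-\theta_k/L\le g\le g(z^+)+\theta_k/L\qquad\text{in }Q^k .$$
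After rescaling, $z^\pm$ tend to the origin. If $P(z)>0$, then $u^{[r_k]}(z)>u(z^+)$ for large $j$, and \eqref{mon} gives $g^{[r_k]}(z)\ge g(z^+)-\omega_k$. Likewise, if $P(z)<0$, then $g^{[r_k]}(z)\le g(z^-)+\omega_k$ for large $j$. Since $\omega_k<\theta_k/L$, along a subsequence we obtain
$$\gamma_j:=\frac{g^{[r_k]}-g(0)}{\theta_k}\to\chi_{\{P>0\}}-c_0\qquad\text{a.e. in }Q_1,$$
with a constant $c_0\in[0,1]$.

\emph{Step 4: the change of the Hessian.} Define $w_j$ and $G_j$ by \eqref{wG} with $H=\theta_k$. Then $|w_j|\le2C_1+1$, and by \eqref{frozen}
$$|G_j(D^2w_j)-\partial_tw_j-\gamma_j|\le1/L+o(1)|D^2w_j| .$$
We may assume that $G_j\to G$ locally uniformly. By Lemma~\ref{stab}, $w_j\to w$, where $G(D^2w)-\partial_tw=\chi_{\{P>0\}}-c_0$. Lemma~\ref{star}, with $X_j=A_k$, gives a matrix $a$ such that
$$G(X+B)=G(X)+a:B\qquad\text{whenever }\pi B\pi=0 .$$
Take $w_0$ and $V$ from Lemma~\ref{model} for $A^*,m,a$. Since $\pi D^2w_0\,\pi=0$, the function $\widetilde w=w-w_0-c_0t$ solves $G(D^2\widetilde w)=\partial_t\widetilde w$. By Fact~\ref{cvx}(c), $|D^2\widetilde w|+|\partial_t\widetilde w|\le C$ in $Q_{1/2}$. Hence, for $s=\rho^J$, the function $w$ differs in $Q_s$ by at most $Cs^2$ from a polynomial with Hessian $V\log s^2$.

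On the other hand, Lemma~\ref{basic}(b) and \eqref{good} give $E_{k+J}\le C\theta_k$. So $w_j$ differs in $Q_s$ by at most $Cs^2$ from a polynomial with Hessian $(A_{k+J}-A_k)/\theta_k$. Comparing the two polynomials, we get for large $j$
$$\Big|\frac{A_{k+J}-A_k}{\theta_k}+2J|\log\rho|\,V\Big|\le C,$$
where $C$ does not depend on $J$. By \eqref{dPhi} and Lemma~\ref{model}(c),
$$\limsup_{j\to\infty}\frac N{\theta_k}\big[\Phi(A_{k+J}/N)-\Phi(A_k/N)\big]\le2\Phi(A^*)\Big(C\max_{A\in\mathcal K}|A^\dagger|-2c_1J|\log\rho|\Big).$$
The right-hand side is negative once $J$ is large in terms of $\mathcal K$ and the data. This proves \eqref{descent}.
\end{proof}

\section{Estimates at scales where the gradient is large}

By Lemma~\ref{small} and \eqref{setup}, we have $k_*<k_1$, and so $Nr_{k_*}\le|b|$. Our hypotheses are invariant under rotations, so we may assume that $b=|b|e_n$. We identify $e_n^\perp$ with $\R^{n-1}$. Throughout this section $k_*\le k\le k_1$, and
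$$h(s)=g(se_n,0),\qquad\delta_k=\|F_0(D^2u)-\partial_tu-h(x_n)\|_{p,Q^k} .$$

\begin{lemma}\label{oned}
$\sum_{k=k_*}^{k_1}\delta_k=o(N)$.
\end{lemma}

\begin{proof}
By \eqref{taylor}, $\big|u-u(0)-|b|x_n\big|\le CNr_k^2\le C\rho^{k-k_*}|b|r_k$ in $Q^k$. So there is a number $\zeta=C\rho^{k-k_*}r_k$ such that $u(z)<u(z')$ whenever $z,z'\in Q^k$ and $x_n+\zeta\le x_n'$. In particular, $\{u=0\}\cap Q^k$ lies in a slab of width $\zeta$.

Let $\bar h(s)=\sup\{g(z):z\in Q^k,\ x_n\le s\}$, with the value $-\mu$ if this set is empty. By \eqref{mon}, for $z\in Q^k$ both $g(z)$ and $h(x_n)$ lie between $\bar h(x_n-\zeta)-\omega_k$ and $\bar h(x_n)$. Since $\bar h$ is nondecreasing, $\int_\R(\bar h(s)-\bar h(s-\zeta))\,ds\le2\mu\zeta$. Hence $\|g-h\|_{p,Q^k}\le\omega_k+C\rho^{(k-k_*)/p}$.

Fact~\ref{cvx}(a), applied in $Q^{k-1}$ to $u$ minus the affine part of $P_{k-1}$, gives $\|D^2u\|_{p,Q^k}\le CN$. The first line of \eqref{frozen} now yields $\delta_k\le C(N\omega_k+\rho^{(k-k_*)/p})$. It remains to use \eqref{setup}.
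\end{proof}

Let $v_k$ solve
$$F_0(D^2v_k)-\partial_tv_k=h(x_n)\ \text{ in }Q^k,\qquad v_k=u\ \text{ on }\partial'Q^k .$$
Let $\cD$ stand for $\partial_t$, for $-\partial_t$, or for $D_{\tau\tau}$ with a unit vector $\tau\in\R^{n-1}$. The equation for $v_k$ is invariant under shifts in $t$ and along $\tau$, and $F_0$ is convex. So the difference quotients of $v_k$ that approximate $\cD v_k$ are supersolutions. They are averages of $\cD v_k$ and converge to it locally in $L^p$. Therefore the two inequalities of Fact~\ref{lin}(b) hold, with essential bounds, for $\cD v_k$ minus any constant. Put
$$S_k=S_k(\cD)=\essinf_{Q_{r_k/2}}\cD v_k .$$

\begin{lemma}\label{semi}
For $k_*\le k\le k_1$ we have
\begin{equation}\label{close}
\|\cD u-\cD v_k\|_{\eps,Q^k}\le C\delta_k,\qquad|S_k-\cD P_k|\le C,
\end{equation}
and for $k<i\le k_1$
\begin{equation}\label{chain}
S_k\le\essinf_{Q^i}\cD v_k\le S_i+C^{\,i-k}(\delta_k+\delta_i).
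\end{equation}
Consequently, uniformly in $k\le i\le k_1$ and in unit vectors $\tau\in\R^{n-1}$,
\begin{equation}\label{incr}
F_0(A_k)=o(N),\qquad-o(N)\le A_k\tau\cdot\tau\le A_i\tau\cdot\tau+o(N).
\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{close} is Fact~\ref{lin}(a) for $u-v_k$. Next, $v_k-P_k\in\cS(2\mu)$ and $|v_k-P_k|\le Cr_k^2$ on $\partial'Q^k$. Hence $\|\cD v_k-\cD P_k\|_{\eps,Q^k}\le C$. This gives $S_k\le\cD P_k+C$ directly, and $S_k\ge\cD P_k-C$ by Fact~\ref{lin}(b).

The first inequality in \eqref{chain} holds because $Q^i\subset Q_{r_k/2}$. Let $S$ be the middle term of \eqref{chain}. In $Q^i$ we have $(\cD v_i-S)_-\le|\cD v_i-\cD v_k|$. So Fact~\ref{lin}(b) and \eqref{close} give
$$S-S_i\le C\|\cD v_i-\cD v_k\|_{\eps,Q^i}\le C^{\,i-k}(\delta_k+\delta_i).$$
Summing \eqref{chain} over consecutive indices and using Lemma~\ref{oned}, we get $\cD P_k\le\cD P_i+o(N)$. Since $\partial_tP_k=F_0(A_k)-g(0)$ and $|A_{k_*}|=o(N)$, this implies \eqref{incr}.
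\end{proof}

\begin{lemma}\label{pigeon}
Along a subsequence there are intervals $[k',k'']\subset[k_*,k_1]$ and a fixed subspace $T\subset\R^{n-1}$ such that:
\begin{itemize}
\item[(a)] $|A_{k''}-A_{k'}|\ge N/(n+2)-C$;
\item[(b)] $A_k\tau\cdot\tau=o(N)$ for $\tau\in T$ and $k\in[k',k'']$;
\item[(c)] every limit point $A^*$ of $A_k/N$, $k=k(j)\in[k',k'']$, is nonzero and has $\ker A^*\subset T$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=1,\dots,n+1$, let $m_i$ be the last $k\in[k_*,k_1]$ with $|A_k|\le iN/(n+2)$. By \eqref{setup}, $|A_{m_i}|\ge iN/(n+2)-C$. We may assume that the quadratic forms $A_{m_i}/N$, restricted to $\R^{n-1}$, converge to forms $Y_i$. By \eqref{incr}, $0\le Y_1\le\dots\le Y_{n+1}$. The kernels of the $Y_i$ form a decreasing chain in $\R^{n-1}$, so $\ker Y_i=\ker Y_{i+1}=:T$ for some $i$. Take $k'=m_i$ and $k''=m_{i+1}$. Then (a) is clear, and (b) follows from \eqref{incr}.

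In (c) we have $|A^*|\ge1/(n+2)$, and $A^*\ge Y_i\ge0$ on $\R^{n-1}$. Moreover, $\mathcal M^-(A^*)\le0$ by \eqref{incr}, so $A^*$ is not nonnegative on $\R^n$. Let $\xi\in\ker A^*$. If $\xi_n\ne0$, then $\R^n=\R^{n-1}+\R\xi$, which would make $A^*$ nonnegative. Hence $\xi\in\R^{n-1}$. Then $Y_i\xi\cdot\xi=0$, and so $\xi\in T$.
\end{proof}

We now compare $u$ with exact solutions of the equation for $v_k$. For a symmetric matrix $A$, define $\psi_A$ by $\psi_A(0)=\psi_A'(0)=0$ and
$$F_0\big(A+\psi_A''(s)\,e_n\otimes e_n\big)=F_0(A)+h(s).$$
By (F1), $|\psi_A''|\le C$ and $|\psi_A''-\psi_B''|\le C|A-B|$. The function
$$\Pi_A=\tfrac12Ax\cdot x+F_0(A)t+\psi_A(x_n)$$
solves $F_0(D^2\Pi_A)-\partial_t\Pi_A=h(x_n)$. Let
$$\widetilde E_k=r_k^{-2}\min_{A,\,\ell}\,\sup_{Q^k}|u-\Pi_A-\ell|,$$
where $\ell$ ranges over the affine functions of $x$, and let $(\widetilde A_k,\ell_k)$ be a minimizer. We have
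\begin{equation}\label{tilde}
\widetilde E_k+|\widetilde A_k-A_k|\le C,\qquad|\widetilde A_{k+1}-\widetilde A_k|\le C\widetilde E_k .
\end{equation}
The first bound follows from \eqref{taylor}. For the second, note that the two approximations differ by at most $2\widetilde E_kr_k^2$ in $Q^{k+1}$. Second differences in $x$ with at least one step in $\R^{n-1}$ annihilate $\psi$ and $\ell$, and so do first differences in $t$. They bound $F_0(\widetilde A_{k+1})-F_0(\widetilde A_k)$ and all entries of $\widetilde A_{k+1}-\widetilde A_k$ except the $(n,n)$ entry. That entry is then bounded by (F1).

\begin{lemma}\label{sum}
$\sum_{k=k'}^{k''}\widetilde E_k=o(N)$.
\end{lemma}

\begin{proof}
\emph{Step 1: good and bad indices.} Let $\pi_T$ be the orthogonal projection onto $T$. Fix a set $\mathcal T$ of unit vectors in $T$ such that the matrices $\tau\otimes\tau$, $\tau\in\mathcal T$, form a basis of the symmetric matrices $B$ with $B=\pi_TB\pi_T$. This set is empty if $T=\{0\}$. For $L\ge1$ and $k'\le k\le k''-L$, put
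$$\Delta_k=\sum_{\tau\in\mathcal T}\Big(\essinf_{Q^{k+L}}D_{\tau\tau}v_k-S_k(D_{\tau\tau})\Big)\ge0 .$$
By \eqref{close} and Lemma~\ref{pigeon}(b), $S_k(D_{\tau\tau})=o(N)$ on $[k',k'']$ for $\tau\in\mathcal T$. For fixed $L$, use \eqref{chain} with $i=k+L$ and sum over $k$. The terms $S_{k+L}-S_k$ telescope, and Lemma~\ref{oned} gives $\sum_k\Delta_k=o(N)$. We can therefore choose $L=L_j\to\infty$ so slowly that
$$L+L\sum_{k=k'}^{k''-L}(\Delta_k+\delta_k)=o(N).$$
Call $k\in[k',k'']$ \emph{good} if $k+L\le k''$ and $\Delta_k+\delta_k<\widetilde E_k/L$, and \emph{bad} otherwise. The sum of $\widetilde E_k$ over the bad indices is $o(N)$.

We claim that there is a fixed $J$ such that, for large $j$,
\begin{equation}\label{decay}
\widetilde E_{k+J}\le\tfrac12\widetilde E_k\qquad\text{for every good }k .
\end{equation}
We always have $\widetilde E_{k+J}\le\rho^{-2J}\widetilde E_k$. So the claim gives
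$$\sum_{k'}^{k''}\widetilde E_k\le CJ+\frac12\sum_{k'}^{k''}\widetilde E_k+\rho^{-2J}o(N),$$
which proves the lemma.

\emph{Step 2: second derivatives along $T$.} Fix $J\ge2$, and suppose that \eqref{decay} fails at a good index $k=k(j)$ for infinitely many $j$. Put $H=\widetilde E_k$. For $\tau\in\mathcal T$, the function $H^{-1}(D_{\tau\tau}v_k-S_k(D_{\tau\tau}))^{[r_k]}$ is nonnegative in $Q_{1/2}$, and its essential infimum over $Q_{\rho^L}$ is at most $1/L$. By the weak Harnack inequality of Fact~\ref{lin}(b), with $\eta$ arbitrary, it tends to zero in measure in $Q_{1/2}$. By \eqref{close}, the same holds with $u$ in place of $v_k$.

Thus there are constant matrices $B_j=\pi_TB_j\pi_T$ such that
$$H^{-1}\pi_T(D^2u-\widetilde A_k)^{[r_k]}\pi_T-B_j\to0\qquad\text{in measure in }Q_{1/2}.$$
Fact~\ref{lin}(a), applied to $u-\Pi_{\widetilde A_k}-\ell_k$, bounds the first term in $L^\eps$. Hence $|B_j|\le C$ for large $j$. Put
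$$A=\widetilde A_k+HB_j,\qquad w_j=\frac{(u-\Pi_A-\ell_k)^{[r_k]}}{Hr_k^2}.$$
Then $|w_j|\le C$, and $\pi_TD^2w_j\,\pi_T\to0$ in measure in $Q_{1/2}$.

\emph{Step 3: linearization.} Let $X=(D^2\Pi_A)^{[r_k]}$. Then $|X-A_k|\le C$ and
$$\Big\|\frac{F_0(X+HD^2w_j)-F_0(X)}H-\partial_tw_j\Big\|_{p,Q_1}=\frac{\delta_k}H<\frac1L .$$
By the first part of Lemma~\ref{stab}, $D^2w_j$ is bounded in measure and we may assume that $w_j\to w$. We may also assume that $A_k/N\to A^*$. By Lemma~\ref{pigeon}(c), inequality \eqref{eqstar} holds with $X_j=A_k$ and with $\pi_T$ in place of $\pi$. Since $H\le C$, it follows that
$$a:D^2w_j-\partial_tw_j\to0\qquad\text{in measure in }Q_{1/2}.$$
The same is true with $a+\tau\otimes\tau$ in place of $a$, for each $\tau\in\mathcal T$. By the second part of Lemma~\ref{stab}, $a:D^2w=\partial_tw$ and $\pi_TD^2w\,\pi_T=0$ in $Q_{1/2}$. Hence $B=D^2w(0)$ satisfies $|B|\le C$ and $\pi_TB\pi_T=0$, and for some affine $\ell$
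$$\big|w-\ell-\tfrac12Bx\cdot x-(a:B)t\big|\le C\rho^{3J}\qquad\text{in }Q_{\rho^J}.$$
Using \eqref{eqstar} again, we have uniformly for bounded $s$
$$F_0(A+HB+se_n\otimes e_n)-F_0(A+se_n\otimes e_n)=H\,(a:B+o(1)).$$
Take $s=0$ and $s=\psi_A''$, and use (F1). This gives $\psi_{A+HB}''-\psi_A''=o(H)$ uniformly, and
$$\Pi_{A+HB}-\Pi_A=H\big(\tfrac12Bx\cdot x+(a:B)t+o(r_k^2)\big)\qquad\text{in }Q^k .$$
Testing $\widetilde E_{k+J}$ with the matrix $A+HB$, we obtain $\widetilde E_{k+J}\le(C\rho^J+o(1))H$. Here $C$ does not depend on $J$, so \eqref{decay} holds as soon as $C\rho^J\le1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
By \eqref{tilde} and Lemma~\ref{sum}, $|A_{k''}-A_{k'}|=o(N)$. This contradicts Lemma~\ref{pigeon}(a).
\end{proof}

\section{Estimates of the second derivatives and the time derivative}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $r\le1/4$ with $\omega(2r)\le\delta/2$, and let $z^0\in Q_{1/2}$. The function $r^{-2}u(x^0+rx,t^0+r^2t)$ satisfies \eqref{norm} and the hypotheses of the theorem, with $\omega(r\,\cdot)$ and $r^{-2}K$ in place of $\omega$ and $K$. By Proposition~\ref{main} and Lemma~\ref{basic}(c), for every $s\le r$ there is an affine function of $x$ that differs from $u$ in $Q_s(z^0)$ by at most $C(1+K)s^2$. Hence, for $|y|\le r/2$,
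$$|u(x^0+y,t^0)+u(x^0-y,t^0)-2u(z^0)|+|u(z^0)-u(x^0,t^0-|y|^2)|\le C(1+K)|y|^2 .$$
Since $z^0$ is arbitrary, the bounds on $D^2u$ and $\partial_tu$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
In this proof, constants may also depend on $M$ and $\|D^2\varphi\|_{L^\infty}$. Let $z^0\in\mathcal C_1$, and let $\ell$ be the first-order Taylor polynomial of $\varphi$ at $x^0$. Then $|D\ell|\le c$, and $|u-\ell|\le c_2|x-x^0|^2$ on the parabolic boundary of $B_1(x^0)\times\,]0,1]$. The functions
$$c_2|x-x^0|^2+(2nc_2/\nu+\mu)t\pm(u-\ell)$$
are supersolutions. So $|u-\ell|\le c(|x-x^0|^2+t)$ in this cylinder.

Put $R=\sqrt{t^0}$ and $u_R(x,t)=R^{-2}u(x^0+Rx,t^0+R^2t)$, and define $\ell_R$ in the same way. Then $|u_R-\ell_R|\le c$ in $Q_1$. By Fact~\ref{cvx}(a) and the Sobolev embedding, $u_R-\ell_R$ and its gradient are H\"older continuous in $Q_{1/2}$ with respect to $d$, with exponent $1/p$ and constant $c$.

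Let $g$ be the function $f(\cdot,u,Du)$ evaluated at $(x^0+Rx,t^0+R^2t)$. Since $R\le1$ and $|D\ell|\le c$, condition (f) shows that $u_R$ and $g$ satisfy \eqref{mon} in $Q_{1/2}$ with the modulus $\omega(cr^{1/p})$. This is again a Dini modulus, and it does not depend on $z^0$. Theorem~\ref{T2}, rescaled to $Q_{1/2}$, gives
$$|D^2u|+|\partial_tu|\le c\qquad\text{a.e. in }Q_{R/4}(z^0).$$
The interiors of these cylinders cover $\mathcal C_1\cap\{t<1\}$, and the theorem follows.
\end{proof}

\end{document}
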